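# The Finite Model Property for Maslov's Class With Covering Terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maslov's class $\overline{\mathrm K}$ is a broad decidable fragment of first-order logic without equality and without function symbols. Nested function symbols are admitted by the clause classes $\mathcal E^+$ and $\mathcal S^+$ and by guarded clauses. These classes are decidable by resolution, and they require non-ground functional terms to be *covering*, i.e. to contain all variables of their literal. We extend $\overline{\mathrm K}$ with covering terms of arbitrary depth, obtaining a class that contains $\mathcal E^+$ and $\mathcal S^+$. Our main result is that its satisfiable sentences have models of exponential size. In particular, $\mathcal E^+$ and $\mathcal S^+$ have the finite model property, and satisfiability in all three classes is NExpTime-complete. We also obtain models of doubly exponential size for guarded clauses, even when these are mixed with unguarded two-variable clauses. Both results rest on a construction of small finite algebras in which tuples of covering terms can be parsed uniquely.

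## 1 Introduction

*Maslov's class* $\overline{\mathrm K}$ [19] subsumes the equality-free monadic, Ackermann and Gödel classes. Its finite model property and its complexity remained open for some fifty years, until Fiuk, Kieroński and Michielini [12] showed that it has models of exponential size. Like most fragments with this property, $\overline{\mathrm K}$ has no function symbols other than constants.

Automated deduction has produced decidable classes that do allow nested function symbols. The best known are $\mathcal E^+$ and $\mathcal S^+$ [9, 10] and the *guarded clauses* [8]. They are decided by showing that a refinement of resolution terminates. Such an argument does not provide finite models, and a finite saturated clause set may have only infinite ones [24]. To our knowledge, the finite model property has remained open for all three classes, and so has the exact complexity of $\mathcal E^+$ and $\mathcal S^+$.

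We settle these questions. We define an extension $\overline{\mathrm K}_f$ of $\overline{\mathrm K}$ by covering terms that contains $\mathcal E^+$ and $\mathcal S^+$, and show that it has models of exponential size and is NExpTime-complete (Theorem 6.3). As far as we know, even the decidability of $\overline{\mathrm K}_f$ is new. For guarded clauses, and more generally for *triguarded* ones, we obtain models of doubly exponential size (Theorem 7.2).

The difficulty is that a finite algebra identifies many terms, so that one tuple of elements may have to meet the demands of unrelated clause instances. We factor tuples of covering terms into *prime* tuples, and build a finite algebra in which every tuple of elements is the value of at most one relevant prime tuple. A finite automaton, read off from an arbitrary model, can then be run on this algebra without conflicts.

**Related Work.** Decision procedures for $\mathcal E^+$ and $\mathcal S^+$ are given in [7, 9, 10]. Tammet [23] uses resolution to build finite models for several solvable classes. Finite models are also known for the class $\exists^*\forall\exists^*$ with function symbols [2], whose clauses have a single variable. Seidl and Verma [22] prove NExpTime-completeness for the class of flat and one-variable clauses [6], which is contained in $\overline{\mathrm K}_f$. Our prime patterns are a many-variable version of their reduced terms.

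For $\overline{\mathrm K}$, Fiuk [11] has simplified the proof in [12] and added an equivalence relation. From these papers, and ultimately from Gurevich and Shelah [14], we take the principle that an otherwise unconstrained tuple only has to respect the types of its entries. Doubly exponential models are known for the guarded fragment [1] and the triguarded fragment [17]. None of these results on $\overline{\mathrm K}$ and on guarded logics allows function symbols of positive arity.

Our algebra combines several known devices. Its elements are truncated terms, as in Rosati's finite chase [20, 1]. Finite algebras that mimic unification were constructed by Bova and Mogavero [3] and by Humml, Schröder and Pattinson [15], whose equationally complete models simulate the occurs check by colours. We use colours for the same purpose. We tell elements apart by their first differing bit, as Cole and Vishkin [5] do.

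**Organization.** We define the classes in Section 2 and collect facts on covering terms in Section 3. We construct the algebras in Section 4 and equip them with relations in Section 5. The results on $\overline{\mathrm K}_f$ and on triguarded clauses follow in Sections 6 and 7.

## 2 Maslov's Class With Covering Terms

We work in first-order logic without equality, with predicate and function symbols of any arity. A term is *functional* if it is not a variable. The size of an expression is its number of symbol occurrences, with terms written as trees.

**Definition 2.1.** An atom, literal or clause $E$ is *covering* if every non-ground functional term that occurs in $E$, at any depth, contains all variables of $E$.

This is called *weakly covering* in [9].

**Definition 2.2.** The class $\overline{\mathrm K}_f$ consists of the positive Boolean combinations of sentences
$$\forall z_1\dots\forall z_n\,\mathsf Q_{n+1}z_{n+1}\dots\mathsf Q_lz_l.\ \psi$$
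where the $\mathsf Q_i$ are quantifiers, $\psi$ is quantifier-free, and every atom of $\psi$ is covering and meets one of the following conditions.

- (K1) It has at most one variable.
- (K2) Its variables are exactly $z_1,\dots,z_n$.
- (K3) Its *last* variable, i.e. the one of largest index, is existentially quantified.

If all function symbols are constants, then the displayed sentences are the prenex sentences of $\overline{\mathrm K}$ [12].

**Definition 2.3.** A finite clause set is in $\mathcal E^+$ if all its literals are covering, and any two literals of a clause have equal or disjoint sets of variables. It is in $\mathcal S^+$ if all its clauses are covering, and every literal has either at most one variable or all variables of its clause.

A *guard* of a clause is a negative literal that contains all variables of the clause and no non-ground functional term. A covering clause is *guarded* if it is ground or has a guard. It is *triguarded* if it has a guard or has at most two variables.

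The universal closure of an $\mathcal S^+$-clause is in $\overline{\mathrm K}_f$. An $\mathcal E^+$-clause is equivalent to the disjunction of the universal closures of its variable-disjoint components, and each of these is in $\overline{\mathrm K}_f$ by (K2). So both classes translate into $\overline{\mathrm K}_f$ with the same models and polynomial overhead.

**Example 2.4.** The clause $\neg R(x,y)\lor R(f(g(x,y),x),y)\lor P(x)$ is guarded and in $\mathcal S^+$. Without $P(x)$, it is also in $\mathcal E^+$. The sentence
$$\forall x\,\exists y\,\forall z\,\exists u.\ R(x,y)\land\big(P(z)\to R(f(f(u,z),z),z)\big)$$
is in $\overline{\mathrm K}_f$.

**Remark 2.5.** Nested terms cannot simply be replaced with fresh Skolem terms. The term $f(g(x,y),x)$ is an instance of $f(x,y)$, which other clauses may constrain. Moreover, in a finite model, the value $f(c,a)$ has to serve all pairs $(a,b)$ with $g(a,b)=c$ at once.

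**Remark 2.6.** The clauses $R(x,x)$, $\neg R(g(x),g(y))\lor R(x,y)$, $\neg R(g(x),c)$ meet all our conditions except for being covering. They are satisfiable, but force the elements $g^i(c)$ to be pairwise distinct [4, 24]. Equality has to be excluded as well, since it makes the Gödel class undecidable [13].

## 3 Preliminaries: Patterns

*We fix a finite set $\Theta$ of covering atoms that mentions at least one constant, and a number $N\ge2$ that is at least the size of $\Theta$.* Terms and atoms are formed from the symbols of $\Theta$.

Let $G$ be the set of ground subterms of $\Theta$. Let $\Pi$ be the set of all positions of all subterms of $\Theta$, where a position is a sequence of argument indices and $\varepsilon$ is the root. The set $\Pi$ is closed under prefixes and suffixes. It has at most $N^2$ elements, each of length less than $N$.

We treat the elements of $G$ as leaves. Thus, a *node* of a term $t$ is a position $p$ such that no proper prefix of $p$ addresses a subterm in $G$. We write $t|_p$ for the subterm at $p$. The *height* of $t$ is the maximal length of a node, and $t$ is *bounded* if all its nodes are in $\Pi$. A term is *compound* if it is neither a variable nor in $G$, and *flat* if it has height $1$. Every compound term has a flat subterm.

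The height of a tuple or an atom is the maximal height of its arguments, and it is bounded if all its arguments are. An atom is *flat* if it has no compound argument.

**Definition 3.1.** Let $0\le k\le N$.

- A *$k$-term* is a term in the variables $x_1,\dots,x_k$ in which every compound subterm contains all of $x_1,\dots,x_k$.
- A *$k$-atom* is an atom that contains all of $x_1,\dots,x_k$ and whose arguments are $k$-terms.
- A *$k$-pattern* is a tuple $\bar s=(s_1,\dots,s_m)$, $1\le m\le N$, of pairwise distinct $k$-terms outside $G$, at least one of which is compound.

We write $E[\bar s]$ for the result of substituting $s_i$ for $x_i$ in $E$. A pattern is *prime* if it is not of the form $\bar r[\bar s]$ for a pattern $\bar s$ of some length $m$ and an $m$-pattern $\bar r$.

Reordering the entries of a pattern does not affect these notions. When we reorder $\bar s$ in an expression $E[\bar s]$, we rename the variables of $E$ accordingly.

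A *$k$-specialization* of an expression $E$ is a substitution $\sigma$ that maps the variables of $E$ into $\{x_1,\dots,x_k\}\cup G$ and has all of $x_1,\dots,x_k$ in its range. Suppose that $E$ is a covering atom or clause whose arguments are subterms of $\Theta$. Then every compound subterm of $E\sigma$ has the form $t\sigma$ for a non-ground functional subterm $t$ of $E$. Hence all arguments in $E\sigma$ are bounded $k$-terms.

**Lemma 3.2.** *Let $\bar s$ be a $k$-pattern of length $m$.*

1. *The map $u\mapsto u[\bar s]$ sends $m$-terms injectively to $k$-terms, and compound terms to compound terms.*
2. *Let $E$ be an $m$-atom or an $m$-pattern. Then $E[\bar s]$ is higher than $E$. It is also higher than $\bar s$, unless $E$ is a flat atom. If $E[\bar s]$ is bounded, then so are $E$ and $\bar s$.*

*Moreover, patterns of height $1$ are prime, and every non-flat $k$-atom has the form $\beta[\bar s]$ for a prime $k$-pattern $\bar s$ of some length $m$ and an $m$-atom $\beta$.*

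*Proof.* (1) If $u$ is compound, then $u[\bar s]$ properly contains every $s_i$. Since $G$ is closed under subterms, $u[\bar s]$ is compound. It contains all of $x_1,\dots,x_k$ because some $s_i$ does. Applying this to all compound subterms of $u$, we see that $u[\bar s]$ is a $k$-term.

Injectivity follows by induction on terms. Exactly the elements of $G$ are sent into $G$, and distinct variables have distinct images. The image of a compound term properly contains the image of every variable.

(2) A deepest leaf of a compound $m$-term has a flat parent, so every variable occurs at maximal depth. One of them is replaced with a compound term, which increases the height. The rest follows from the proof of (1) and from closure of $\Pi$ under prefixes and suffixes.

By (2), patterns of height $1$ are prime. Finally, a non-flat $k$-atom can be written as $\beta[\bar s]$ by letting $\bar s$ list its distinct arguments outside $G$. Choose such a representation with $\bar s$ of minimal height. If $\bar s=\bar r[\bar s']$, then $(\beta[\bar r])[\bar s']$ is another representation, with $\bar s'$ lower than $\bar s$. So $\bar s$ is prime. ∎

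## 4 Finite Algebras With Unique Parsing

Let $A\supseteq G$ be a linearly ordered set. A tuple over $A$ is *generic* if it is strictly increasing, has length at most $N$, and has no entry in $G$. The empty tuple is generic.

Every tuple $\bar a$ of length at most $N$ can be written uniquely as $\bar u(\bar b)$, where $\bar b$ is generic of some length $k$, and $\bar u$ is a tuple over $\{x_1,\dots,x_k\}\cup G$ that contains all of $x_1,\dots,x_k$. We call $\bar b$ the *support* and $\bar u$ the *shape* of $\bar a$. Given a set $Q$, a *marking* is a map from generic tuples to $Q$.

**Theorem 4.1 (Unique parsing).** *For every finite non-empty set $Q$, there is a finite linearly ordered set $A\supseteq G$ with $\log|A|\le(N\log(2|Q|))^{O(1)}$, and for every marking $\nu$ an algebra $A^\nu$ on $A$, with the following properties. Each term in $G$ denotes itself. Moreover, writing $t^\nu(\bar b)$ for the value of $t$ at $\bar b$ in $A^\nu$, we have:*

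- *(a) If $\bar b$ is generic of length $k$, then distinct bounded $k$-terms have distinct values at $\bar b$.*
- *(b) Let $\bar s$ be a bounded prime $k$-pattern and $\bar s'$ a bounded prime $k'$-pattern, and let $\bar b,\bar b'$ be generic of lengths $k,k'$. If $\bar s^{\,\nu}(\bar b)=\bar s'^{\,\nu'}(\bar b')$ for markings $\nu,\nu'$, then $k=k'$, $\bar s=\bar s'$ and $\nu(\bar b)=\nu'(\bar b')$.*

Note that (b) does not claim $\bar b=\bar b'$. By (a), the entries of a bounded pattern have distinct values outside $G$, so the pattern can always be reordered to make its value generic.

The rest of this section proves the theorem.

**The carrier.** Put $\Pi^2=\{pp'\mid p,p'\in\Pi\}$. This set is closed under suffixes and has at most $N^4$ elements. Let $B$ be a number to be fixed shortly.

- A *label* is an element of $G$ or a quadruple $(F,q,\gamma,I)$. Here $F$ is a flat term in $x_1,\dots,x_N$, $q\in Q$, $\gamma\in\{0,\dots,N^5\}$ is a *colour*, and $I\subseteq\{1,\dots,B\}$ is an *index set* with $|I|\le N^2$.
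- A *fingerprint* is a partial map from $\{1,\dots,B\}$ to $\{0,1\}$ that is defined in at most $N^8$ places.
- A *table* $c$ assigns to each $p\in\Pi^2$ a label $\lambda_c(p)$ and a fingerprint $\rho_c(p)$. Its *root label* is $\lambda_c(\varepsilon)$.

For $B\ge2$, the logarithm of the number of tables is at most $z\log B$, where $z=(N\log(2|Q|))^{O(1)}$ is an integer that does not depend on $B$. For $B=\max(16,z^2)$, this is at most $B$. We fix this $B$ and identify the tables with distinct strings in $\{0,1\}^B$. In particular, a table $a$ has a restriction $a|_J$ to any set $J$ of indices.

We identify $g\in G$ with the table that has label $g$ and the empty fingerprint everywhere. Let $A$ consist of $G$ and all tables whose root label is a quadruple, ordered arbitrarily.

For generic $\bar b$, let $I(\bar b)$ contain, for any two distinct entries of $\bar b$, the first index at which they differ. So entries of $\bar b$ that agree on $I(\bar b)$ are equal.

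**The operations.** Let $f$ be $r$-ary and $\bar a\in A^r$. If $\bar a\in G^r$ and the term $f(\bar a)$ is in $G$, then this term is the value of $f$ at $\bar a$ in $A^\nu$.

Otherwise, let $\bar b$ and $\bar u$ be the support and the shape of $\bar a$. Let $\gamma$ be the least colour that occurs nowhere in the tables $a_1,\dots,a_r$. Let $J$ be the union of $I(\bar b)$ and all index sets that occur in these tables. Then $\gamma\le N^5$ and $|J|\le N^8$. The value of $f$ at $\bar a$ is the table $c$ given by
$$\begin{aligned}
\lambda_c(\varepsilon)&=(f(\bar u),\nu(\bar b),\gamma,I(\bar b)), &\qquad \rho_c(\varepsilon)&=\emptyset,\\
\lambda_c(i)&=\lambda_{a_i}(\varepsilon), & \rho_c(i)&=a_i|_J,\\
\lambda_c(ip)&=\lambda_{a_i}(p), & \rho_c(ip)&=\rho_{a_i}(p)\quad(p\ne\varepsilon)
\end{aligned}$$
for $i\le r$, as far as these positions are in $\Pi^2$. All remaining entries of $c$ copy the entry at $\varepsilon$.

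**Lemma 4.2.** *Let $t$ be a bounded $k$-term, $p$ a node of $t$, and $\bar b$ generic of length $k$. Let $c$ and $d$ be the values of $t$ and $t|_p$ at $\bar b$ in $A^\nu$.*

- *(T0) If $t\in G$, then $\lambda_c(\varepsilon)=t$. Otherwise $\lambda_c(\varepsilon)$ is a quadruple. If $t$ is compound, then its first component has the same head symbol as $t$. If $t$ is flat, then it has the form $(t,\nu(\bar b),\gamma,I(\bar b))$.*
- *(T1) If $p\pi\in\Pi^2$, then $\lambda_c(p\pi)=\lambda_d(\pi)$. If moreover $\pi\ne\varepsilon$, then $\rho_c(p\pi)=\rho_d(\pi)$.*
- *(T2) If $p\neq\varepsilon$, then $\rho_c(p)$ is the restriction of $d$ to a superset of $I(\bar b)$.*
- *(T3) If $p\ne\varepsilon$ and $\pi\in\Pi$, then $\lambda_d(\pi)$ does not have the colour of $\lambda_c(\varepsilon)$.*

*Proof.* By induction, terms outside $G$ have values outside $G$, and compound terms are evaluated by the second case of the definition. If $t=f(\bar u)$ is flat, then it contains all of $x_1,\dots,x_k$, so $\bar u(\bar b)$ has support $\bar b$ and shape $\bar u$. This gives (T0). Claim (T1) follows by induction on $p$.

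For (T2), write $p=p'i$, and let $e$ be the value of $t|_{p'}$. By (T1), $\rho_c(p)=\rho_e(i)=d|_J$, where $J$ is the set used in computing $e$. If $t|_{p'}$ is flat, then $I(\bar b)\subseteq J$ by definition. Otherwise one of its arguments has a flat subterm. By (T0) and (T1), $I(\bar b)$ then occurs in the value of that argument, so again $I(\bar b)\subseteq J$.

For (T3), write $p=ip'$. Since $p'\pi\in\Pi^2$, (T1) shows that $\lambda_d(\pi)$ occurs in the value of $t|_i$. The colour of $\lambda_c(\varepsilon)$ does not occur there. ∎

Fix $\nu$ and a generic $\bar b$ of length $k$. Call bounded $k$-terms $u,v$ *alike* if, for every common node $\pi$, the values of $u|_\pi$ and $v|_\pi$ have the same root label and agree on $I(\bar b)$.

**Lemma 4.3.** *Terms that are alike are equal.*

*Proof.* We use induction on $u$. If one of $u,v$ is in $G$, then $u=v$ by (T0). If both are variables, then $u=v$ by the choice of $I(\bar b)$. If one is a variable and the other is compound, then the latter contains the former, and their root labels differ by (T3). If both are compound, then they have the same head symbol by (T0), and their corresponding arguments are alike. ∎

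*Proof of Theorem 4.1.* (a) Terms with the same value are alike by (T1) and (T2).

(b) Let $\bar c$ be the common value of $\bar s$ and $\bar s'$. The nodes of $\bar s$ are the sequences $ip$ where $p$ is a node of $s_i$. Put $\lambda(ip)=\lambda_{c_i}(p)$. Put $\rho(ip)=\rho_{c_i}(p)$ for $p\ne\varepsilon$, and let $\rho(i)$ be the whole string $c_i$. Then (T1) and (T2) give the following, as well as the corresponding statement for $\bar s'$ and $\bar b'$.

> $(*)$ Let $p$ be a node of $\bar s$, and let $d$ be the value of $\bar s|_p$. Then $\rho(p)$ is the restriction of $d$ to a superset of $I(\bar b)$. If $p\pi$ is a node of $\bar s$ or of $\bar s'$, then $\lambda(p\pi)=\lambda_d(\pi)$, and $\rho(p\pi)=\rho_d(\pi)$ if $\pi\ne\varepsilon$.

*Step 1: There are no clashes.* At a common node $p$, the values of $\bar s|_p$ and $\bar s'|_p$ both have root label $\lambda(p)$. By (T0), if one of these terms is in $G$, then they are equal. If both are compound, then they have the same head symbol.

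*Step 2: The occurs check.* Suppose that there are common nodes $p,p'$ such that

- $\bar s|_p=x_i$ and $\bar s'|_p$ is compound, and
- $\bar s'|_{p'}=x_j$ and $\bar s|_{p'}$ is compound.

The term $\bar s'|_p$ contains $x_j$ at some node $\pi\in\Pi$. Let $e$ be the value of $\bar s|_{p'}$. By $(*)$,
$$\lambda_{b_i}(\pi)=\lambda(p\pi)=\lambda_{b'_j}(\varepsilon)=\lambda(p')=\lambda_e(\varepsilon).$$
Since $\bar s|_{p'}$ is compound and contains $x_i$, this contradicts (T3).

By symmetry, we may thus assume that no common node carries a variable in $\bar s$ and a compound term in $\bar s'$. By Step 1, every node of $\bar s'$ is then a node of $\bar s$.

*Step 3: The pattern $\bar s$ is an instance of $\bar s'$.* Let $x_j$ occur in $\bar s'$ at $p_1$ and $p_2$, and put $u=\bar s|_{p_1}$, $v=\bar s|_{p_2}$. We show that $u,v$ are alike, so let $\pi$ be a common node of them.

By $(*)$ for $\bar s'$, we have $\lambda(p_1\pi)=\lambda_{b'_j}(\pi)=\lambda(p_2\pi)$. Also, $\rho(p_1\pi)$ and $\rho(p_2\pi)$ are equal if $\pi\ne\varepsilon$, and are both restrictions of $b'_j$ if $\pi=\varepsilon$. By $(*)$ for $\bar s$, the values of $u|_\pi$ and $v|_\pi$ therefore have the same root label and agree on $I(\bar b)$.

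So $u=v$ by Lemma 4.3. Hence $\bar s=\bar s'[\bar u]$ for a tuple $\bar u=(u_1,\dots,u_{k'})$ of $k$-terms. None of these is in $G$, by Step 1.

*Step 4: The $u_j$ are pairwise distinct.* Suppose that $u_i=u_j$, and let $x_i$ and $x_j$ occur in $\bar s'$ at $p_1$ and $p_2$. By $(*)$ for $\bar s$, both $\rho(p_1)$ and $\rho(p_2)$ are restrictions of the value of $u_i$. By $(*)$ for $\bar s'$, it follows that $b'_i$ and $b'_j$ agree on $I(\bar b')$. So $i=j$.

*Step 5: The patterns coincide.* If some $u_j$ were compound, then $\bar u$ would be a pattern, and $\bar s$ would not be prime. So $k=k'$, and $\bar u$ is a permutation of $x_1,\dots,x_k$.

Choose $p$ such that $\bar s'|_p$ is flat. Then $\bar s|_p$ is flat as well. Applying (T0) to $\lambda(p)$, we get $\bar s|_p=\bar s'|_p$ and $\nu(\bar b)=\nu'(\bar b')$. This flat term contains all variables, so the permutation is the identity. ∎

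## 5 From Models to Finite Structures

*We now also fix a structure $\mathfrak H$ for the symbols of $\Theta$.* We extract a finite set $Q$ of states from $\mathfrak H$, and use Theorem 4.1 to build a finite structure that imitates $\mathfrak H$.

The construction depends on a set $\mathcal U$ of flat $1$-atoms, sets $\mathcal F_k$ of flat atoms in $x_1,\dots,x_k$, and sets $\mathcal A_k$ of bounded $k$-atoms. We use two settings.

- In the **small setting**, $\mathcal U$ consists of the atoms $P(x_1)$ for unary predicates $P$, and $\mathcal F_k=\{U[x_i]\mid U\in\mathcal U,\ i\le k\}$. The set $\mathcal A_k$ consists of all $\alpha\sigma$ where $\sigma$ is a $k$-specialization of $\alpha$, and either $\alpha\in\Theta$ or $\alpha=U[t]$ for some $U\in\mathcal U$ and some subterm $t$ of $\Theta$.
- In the **large setting**, $\mathcal U$ consists of all flat $1$-atoms, $\mathcal F_k$ of all flat atoms with variables among $x_1,\dots,x_k$, and $\mathcal A_k$ of all bounded $k$-atoms.

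The *type* of an element of a structure is the set of those $U\in\mathcal U$ that it satisfies. We fix a finite set $W$ of *seeds*. These are tuples over $\mathfrak H$ of length at most $N$, chosen so that every tuple of length at most $N$ has, entry by entry, the same types as some seed.

**Definition 5.1.** A *state* $q$ of *arity* $k$ consists of a set of literals in $x_1,\dots,x_k$ and a *witness* $\bar w_q$, which is a $k$-tuple that satisfies these literals in $\mathfrak H$. A $k$-atom is *tracked* by $q$ if it is in $\mathcal A_k$ or is the atom of a literal of $q$.

Each seed $\bar w$ of length $k$ yields an *initial* state. Its witness is $\bar w$, and its literals are those over $\mathcal F_k$ that $\bar w$ satisfies.

Let $q$ have arity $k$, and let $\bar s$ be a bounded prime $k$-pattern of length $m$. The *successor* $q\cdot\bar s$ has arity $m$. Its literals are those satisfied by $\bar s(\bar w_q)$ in $\mathfrak H$ whose atom

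- is in $\mathcal F_m$, or
- is an $m$-atom $\beta$ such that $\beta[\bar s]$ is tracked by $q$.

Its witness is chosen once and for all for each arity and each such set of literals.

Let $Q$ be the closure of the set of initial states under successors.

By Lemma 3.2, all tracked atoms are bounded. By construction,
$$\mathfrak H\models\beta(\bar w_{q\cdot\bar s})\iff\mathfrak H\models\beta[\bar s](\bar w_q)\qquad\text{for every atom $\beta$ of $q\cdot\bar s$.}\tag{1}$$
In particular, $\bar w_{q\cdot\bar s}$ and $\bar s(\bar w_q)$ have the same types.

**Lemma 5.2.**

1. *If $t$ is a compound subterm of an atom tracked by $q\in Q$, then $q$ tracks $U[t]$ for all $U\in\mathcal U$.*
2. *We have $|Q|\le|W|+2^{N^{O(1)}}$ in the small setting, and $|Q|\le|W|+2^{2^{N^{O(1)}}}$ in the large setting.*

*Proof.* (1) For atoms in $\mathcal A_k$, this is clear in the large setting. In the small setting, a compound subterm of $\alpha\sigma$ has the form $t_0\sigma$, where $t_0$ is a subterm of $\Theta$ with the same variables as $\alpha$. So $U[t_0]\sigma\in\mathcal A_k$.

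For atoms of states, we use induction along successors. Initial states have only flat atoms. Let $t$ be a compound subterm of an atom $\beta$ of $q\cdot\bar s$. Then $t[\bar s]$ is a compound subterm of $\beta[\bar s]$, which is tracked by $q$. So $q$ tracks $U[t][\bar s]$, and $U[t]$ is an atom of $q\cdot\bar s$.

(2) Since $|\Pi|\le N^2$, there are $2^{N^{O(1)}}$ bounded atoms in $x_1,\dots,x_N$. This settles the large setting.

In the small setting, call an $m$-atom $\beta$ of $q\cdot\bar s$ *new* if $\beta[\bar s]=\alpha\sigma\in\mathcal A_k$. A fixed compound entry of $\bar s$ occurs in $\alpha\sigma$ at some position $p$. At that position, $\alpha$ has a non-ground functional term, which contains all variables of $\alpha$. So $\alpha$ and $p$ determine $\sigma$, and by injectivity (Lemma 3.2) they determine $\beta$. There are at most $2N^2$ choices for $\alpha$, and hence at most $2N^3$ new atoms.

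Every other atom $\beta\notin\mathcal F_m$ of $q\cdot\bar s$ is mapped injectively to the atom $\beta[\bar s]$ of $q$. That atom is higher than $\beta$, and so is not in $\mathcal F_k$. Now fix a derivation of a state from an initial state. As heights are less than $N$, each of its atoms outside $\mathcal F_m$ traces back to an atom that was new in one of the last $N$ steps.

A state thus has at most $N^2+2N^4$ literals. Tracing back does not decrease the number of nodes, so each literal has at most $N$ nodes. The bound follows. ∎

**The finite structure.** Apply Theorem 4.1 to $Q$. A generic tuple $\bar c$ has *origin* $(q,\bar s)$ if $\bar s$ is a bounded prime $k$-pattern, $q\in Q$ has arity $k$, and $\bar c=\bar s^{\,\nu}(\bar b)$ for some marking $\nu$ and some generic $\bar b$ of length $k$ with $\nu(\bar b)=q$. By Theorem 4.1(b), a tuple has at most one origin. We use this to define a particular marking $\mu$.

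For $c\in A\setminus G$, put $\mu(c)=q\cdot\bar s$ if the tuple $(c)$ has origin $(q,\bar s)$. If it has no origin, let $\mu(c)$ be any initial state of arity $1$. Let $\operatorname{tp}(c)$ be the type of the witness of $\mu(c)$.

A state of arity $m$ *fits* a generic tuple $(c_1,\dots,c_m)$ if the entries of its witness have types $\operatorname{tp}(c_1),\dots,\operatorname{tp}(c_m)$. For generic $\bar c$ of length other than $1$, put $\mu(\bar c)=q\cdot\bar s$ if $\bar c$ has origin $(q,\bar s)$ and $q\cdot\bar s$ fits $\bar c$. Otherwise let $\mu(\bar c)$ be an initial state that fits $\bar c$. Such a state exists by the choice of $W$. Thus, $\mu(\bar c)$ always fits $\bar c$.

Let $\mathfrak A$ be the algebra $A^\mu$ with the following relations. If $\bar a$ has support $\bar b$ and shape $\bar u$, then
$$\mathfrak A\models P(\bar a)\quad:\Longleftrightarrow\quad\mathfrak H\models P(\bar u)(\bar w_{\mu(\bar b)}).\tag{2}$$
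By (2), the type of $c\notin G$ in $\mathfrak A$ is $\operatorname{tp}(c)$, and each $g\in G$ has the same type in $\mathfrak A$ as in $\mathfrak H$. We record the following consequence of the definition of $\mu$.

> (S) Let $\bar c$ have origin $(q,\bar s)$. If $\bar c$ has length $1$, or has the same types as $\bar s(\bar w_q)$, then $\mu(\bar c)=q\cdot\bar s$.

We say that $\bar b$ and $\bar w$ *agree on* an atom $\beta$ if $\mathfrak A\models\beta(\bar b)\iff\mathfrak H\models\beta(\bar w)$.

**Lemma 5.3 (Truth lemma).** *Let $\bar b$ be generic and $q=\mu(\bar b)$. Then $\bar b$ and $\bar w_q$ agree on every atom $\beta$ tracked by $q$.*

*Proof.* We prove this for all $\bar b$ simultaneously. We use induction on the height of $\beta$, and for equal heights on the number of distinct arguments of $\beta$ outside $G$. For flat $\beta$, the claim is (2).

Otherwise, Lemma 3.2 gives $\beta=\beta'[\bar s]$, where $\bar s$ is a bounded prime pattern of some length $m$ and $\beta'$ is an $m$-atom lower than $\beta$. Reorder $\bar s$ so that $\bar c=\bar s^{\,\mu}(\bar b)$ is generic. Then $\bar c$ has origin $(q,\bar s)$.

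We claim that $\mu(\bar c)=q\cdot\bar s$. By (S), it suffices to show, for $m\ge2$, that each $c_i$ has the type of $s_i(\bar w_q)$. If $s_i$ is a variable, this holds because $q$ fits $\bar b$.

If $s_i$ is compound, then $q$ tracks every $U[s_i]$ by Lemma 5.2, and the induction hypothesis applies to these atoms. Indeed, if $\beta'$ is not flat, then $U[s_i]$ is lower than $\beta$. If $\beta'$ is flat, then $U[s_i]$ is at most as high as $\beta$ and has one distinct argument outside $G$, whereas $\beta$ has $m\ge2$. This proves the claim.

Since $q$ tracks $\beta'[\bar s]$, the atom $\beta'$ belongs to $q\cdot\bar s=\mu(\bar c)$. By the induction hypothesis for $\beta'$ and by (1),
$$\mathfrak A\models\beta(\bar b)\iff\mathfrak A\models\beta'(\bar c)\iff\mathfrak H\models\beta'(\bar w_{q\cdot\bar s})\iff\mathfrak H\models\beta(\bar w_q).\qquad∎$$

The definition of origins ranges over all markings, not just $\mu$. This supplies witnesses for existential quantifiers.

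**Lemma 5.4 (Witness lemma).** *Let $\bar b$ be generic of length $k<N$, let $q\in Q$ fit $\bar b$, and let $F$ be a bounded flat $k$-term. Then there is $c\in A\setminus G$, not an entry of $\bar b$, that has the type of $F(\bar w_q)$ and the following property.*

*Let $\beta$ be an atom in $x_1,\dots,x_k,y$ that contains $y$. Suppose that every compound subterm of $\beta$ contains all variables of $\beta$, and that $\beta[F/y]\in\mathcal A_k$. Then $(\bar b,c)$ and $(\bar w_q,F(\bar w_q))$ agree on $\beta$.*

*Proof.* Choose a marking $\nu$ with $\nu(\bar b)=q$, and put $c=F^\nu(\bar b)$. By Theorem 4.1(a), $c$ is neither in $G$ nor an entry of $\bar b$. The tuple $(c)$ has origin $(q,(F))$, so by (S), $c$ has the type of $F(\bar w_q)$.

Given $\beta$, let $\bar s$ list $F$ and those $x_i$ that occur in $\beta$, ordered so that $\bar c=\bar s^{\,\nu}(\bar b)$ is generic. This pattern has height $1$, so it is prime. The tuple $\bar c$ has origin $(q,\bar s)$ and the same types as $\bar s(\bar w_q)$. So $\mu(\bar c)=q\cdot\bar s$ by (S).

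Renaming variables turns $\beta$ into an $m$-atom $\beta'$, where $m$ is the length of $\bar s$, such that $\beta'[\bar s]=\beta[F/y]$. Thus $\beta'$ is an atom of $q\cdot\bar s$, and the claim follows from Lemma 5.3 for $\bar c$ and from (1). ∎

## 6 $\overline{\mathrm K}_f$ Satisfiability

Let $\varphi\in\overline{\mathrm K}_f$ have a model $\mathfrak H$. We first normalize $\varphi$, expanding $\mathfrak H$ as we go.

Keeping only those prenex constituents of $\varphi$ that hold in $\mathfrak H$, we may assume that $\varphi$ is a conjunction of prenex sentences. Adding dummy variables, we may assume that $n\ge1$ in each of them. We replace each atom $\alpha$ that has exactly one variable $z$ with $P_\alpha(z)$, for a fresh predicate $P_\alpha$, and add the conjunct $\forall z.\,P_\alpha(z)\leftrightarrow\alpha$.

Now every atom is ground, has the form $P(z)$, or satisfies (K2) or (K3). The size has grown polynomially, and every model of the new sentence is a model of the old one.

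For a conjunct as in Definition 2.2, let $\varphi_i$ be the formula obtained by dropping its first $i$ quantifiers. For each existential variable $z_i$ of each conjunct, take a fresh function symbol $g_i$ and put $T_i=g_i(z_1,\dots,z_{i-1})$. Interpret $g_i$ in $\mathfrak H$ as a Skolem function, so that $\varphi_{i-1}\to\varphi_i[T_i/z_i]$ holds throughout $\mathfrak H$.

Let $\Theta$ consist of

- the atoms of $\varphi$,
- the atoms $\alpha[T_i/z_i]$, where $\alpha$ is an atom of a conjunct whose last variable $z_i$ is existential, and
- the atoms $P_0(T_i)$ and $P_0(c_0)$, for fresh symbols $P_0$ and $c_0$ interpreted arbitrarily.

These atoms are covering, since every non-ground functional subterm of $\alpha[T_i/z_i]$ contains $T_i$. Let $N$ be the sum of the sizes of $\Theta$ and $\varphi$. We use the small setting.

We take one seed for each sequence of at most $N$ types realized in $\mathfrak H$, and add further seeds as follows. Consider a conjunct, numbers $i\le l$ and $k\le N$, and an $i$-tuple $\bar u$ over $\{x_1,\dots,x_k\}\cup G$. Call $k$-tuples $\bar w,\bar w'$ over $\mathfrak H$ *$\bar u$-equivalent* if they have the same types, and $\bar u(\bar w)$ and $\bar u(\bar w')$ give the same truth values to $\varphi_i$ and to all atoms of $\psi$ with variables among $z_1,\dots,z_i$. We add one seed from each equivalence class. In total, $|W|\le2^{N^{O(1)}}$.

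Let $\mathfrak A$ be the structure constructed from these data in Section 5.

**Lemma 6.1.** *$\mathfrak A\models\varphi$.*

*Proof.* Fix a conjunct. Let $\bar a\in A^i$, $n\le i\le l$, have support $\bar b$ and shape $\bar u$. Call $\bar a$ *good* if there is a tuple $\bar w$ over $\mathfrak H$, with the same types as $\bar b$, such that

- $\mathfrak H\models\varphi_i(\bar u(\bar w))$, and
- $\bar a$ and $\bar u(\bar w)$ agree on all atoms of $\psi$ with variables among $z_1,\dots,z_i$.

A good tuple of length $l$ satisfies $\psi$ in $\mathfrak A$. So the following three claims prove the lemma.

*Every $\bar a\in A^n$ is good.* Take $\bar w=\bar w_{\mu(\bar b)}$. The formula $\varphi_n$ holds of all tuples in $\mathfrak H$. The tuples $\bar a$ and $\bar u(\bar w)$ have the same types, so they agree on atoms $P(z)$. Ground atoms of $\psi$ are in $\mathcal A_0$, and are covered by Lemma 5.3 for the empty tuple. The remaining atoms $\alpha$ in $z_1,\dots,z_n$ satisfy (K2). For these, $\alpha[\bar u]\in\mathcal A_k$, where $k$ is the length of $\bar b$, so Lemma 5.3 applies to $\bar b$.

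*If $\bar a\in A^{i-1}$ is good and $z_i$ is universal, then every extension $(\bar a,a)$ is good.* If $a$ is in $G$ or is an entry of $\bar b$, keep $\bar w$. Otherwise insert $a$ into $\bar b$, and insert an element of $\mathfrak H$ of type $\operatorname{tp}(a)$ at the same place into $\bar w$. The resulting tuple satisfies $\varphi_i$ because $\varphi_{i-1}=\forall z_i.\,\varphi_i$. Since $i>n$, the only atoms with last variable $z_i$ have the form $P(z_i)$, and the types ensure agreement on these.

*If $\bar a\in A^{i-1}$ is good and $z_i$ is existential, then some extension $(\bar a,c)$ is good.* We may replace $\bar w$ with a $\bar u$-equivalent seed. Its initial state $q$ fits $\bar b$. The length $k$ of $\bar b$ is less than $N$. The term $F=g_i(\bar u)$ is a bounded flat $k$-term, as $g_i$ occurs in no term of $G$.

Take $c$ from Lemma 5.4. Insert $c$ into $\bar b$, and insert $F(\bar w)$ at the same place into $\bar w$. The types match, and $\varphi_i$ holds by the choice of $g_i$.

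Let $\alpha$ be an atom of $\psi$ with last variable $z_i$. Let $\beta$ arise from $\alpha$ by substituting $(\bar u,y)$ for $(z_1,\dots,z_i)$. Since $\alpha$ is covering, every compound subterm of $\beta$ contains all variables of $\beta$. Moreover, $\beta[F/y]$ is obtained from $\alpha[T_i/z_i]\in\Theta$ by a $k$-specialization, so it is in $\mathcal A_k$. Hence Lemma 5.4 gives agreement on $\alpha$. ∎

The matching lower bound is the standard tiling argument for the Bernays–Schönfinkel class, which is NExpTime-complete by [18]. We only need to check that it stays within our classes.

**Lemma 6.2.** *Satisfiability is NExpTime-hard for $\mathcal E^+\cap\mathcal S^+$.*

*Proof.* We reduce from the NExpTime-complete problem of tiling a $2^n\times2^n$ square with a prescribed initial segment of the first row, where $n$ is given in unary [2]. Take constants $0,1$ and a $2n$-ary predicate $D$ for each tile.

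The clause $\bigvee_D D(\bar x,\bar y)$ puts a tile on each cell. For horizontally incompatible tiles $D,D'$, and for tuples $\bar v$ of distinct variables of each length below $n$, add
$$\neg D(\bar v,0,1,\dots,1,\bar y)\lor\neg D'(\bar v,1,0,\dots,0,\bar y).$$
Add analogous clauses for the vertical direction, and ground unit clauses for the initial segment. This set has a Herbrand model iff a tiling exists. In each clause, all literals have the same variables, and there are no non-ground functional terms. ∎

By Lemma 5.2 and Theorem 4.1, $\mathfrak A$ has $2^{N^{O(1)}}$ elements. A structure of this size can be guessed, and $\varphi$ evaluated in it, in exponential time. Together with Lemmas 6.1 and 6.2, this gives the main result.

**Theorem 6.3.** *Every satisfiable sentence $\varphi$ of $\overline{\mathrm K}_f$ has a model with at most $2^{|\varphi|^{O(1)}}$ elements. The same holds for clause sets in $\mathcal E^+$ and in $\mathcal S^+$. For each of the three classes, satisfiability coincides with finite satisfiability and is NExpTime-complete.*

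## 7 Triguarded Clauses

Let $\Phi$ be a finite set of triguarded clauses with a model $\mathfrak H$. Let $\Theta$ consist of the atoms of $\Phi$ and a fresh atom $P_0(c_0)$, and let $N$ be the size of $\Theta$. We use the large setting, with one seed for each sequence of at most $N$ realized types. By Lemma 5.2 and Theorem 4.1, the structure $\mathfrak A$ has at most $2^{2^{N^{O(1)}}}$ elements.

A guarded clause may mention flat atoms that contain only some of its variables, and Lemma 5.3 says nothing about these. Call a generic tuple $\bar b$ of length $k$ *faithful* if $\bar b$ and $\bar w_{\mu(\bar b)}$ agree on all atoms in $\mathcal F_k$. By Lemma 5.3, they then agree on all atoms whose arguments are bounded $k$-terms.

**Lemma 7.1.**

1. *Generic tuples of length at most $2$ are faithful.*
2. *If $\bar b$ is faithful of length $k$ and $\bar t$ is a bounded $k$-pattern, then the support of $\bar t^{\,\mu}(\bar b)$ is faithful.*

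*Proof.* (1) A flat atom in $x_1,\dots,x_k$, $k\le2$, contains all of these variables, none of them, or exactly one. The first two cases are covered by (2) in Section 5. The third holds because $\mu(\bar b)$ fits $\bar b$.

(2) We use induction on the height of $\bar t$, for all $\bar b$ simultaneously. If $\bar t=\bar r[\bar s]$ is not prime, then $\bar r$ and $\bar s$ are bounded and lower than $\bar t$. Reorder $\bar s$ so that its value at $\bar b$ is generic. Then apply the induction hypothesis first to $\bar s$ and then to $\bar r$.

If $\bar t$ is prime, reorder it so that $\bar c=\bar t^{\,\mu}(\bar b)$ is generic, and put $q=\mu(\bar b)$. As $\bar b$ is faithful, $\bar b$ and $\bar w_q$ agree on $\beta[\bar t\,]$ for every $\beta\in\mathcal F_m$, where $m$ is the length of $\bar t$. In particular, $\bar c$ has the same types as $\bar t(\bar w_q)$, so $\mu(\bar c)=q\cdot\bar t$ by (S). By equation (1), $\bar c$ and $\bar w_{\mu(\bar c)}$ agree on all $\beta\in\mathcal F_m$. ∎

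**Theorem 7.2.** *Every satisfiable finite set $\Phi$ of triguarded clauses has a model with at most $2^{2^{|\Phi|^{O(1)}}}$ elements. In particular, guarded clauses of arbitrary term depth have the finite model property. Satisfiability for triguarded clauses is 2-NExpTime-complete.*

*Proof.* Call a generic tuple *solid* if all its subsequences, including itself, are faithful. Obtain $\mathfrak B$ from $\mathfrak A$ by deleting all facts $P(\bar a)$ such that the support of $\bar a$ is not solid. The operations are unchanged.

Let $\bar b$ be solid of length $k$, and let $\bar t$ be a tuple of at most $N$ bounded $k$-terms. Every subsequence of the support of $\bar t^{\,\mu}(\bar b)$ is either a subsequence of $\bar b$, or the value at $\bar b$ of a bounded pattern formed from entries of $\bar t$. By Lemma 7.1, the support of $\bar t^{\,\mu}(\bar b)$ is therefore solid. Hence every atom whose arguments are bounded $k$-terms has the same truth value at $\bar b$ in $\mathfrak B$, at $\bar b$ in $\mathfrak A$, and at $\bar w_{\mu(\bar b)}$ in $\mathfrak H$.

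Now consider a clause $C\in\Phi$ and a valuation of its variables in $A$. Let $\bar b$ be the support of the tuple of values, of length $k$. Its shape is a $k$-specialization $\sigma$ of $C$, and all arguments in $C\sigma$ are bounded $k$-terms.

If $\bar b$ is solid, then $C\sigma$ holds at $\bar b$ in $\mathfrak B$ because $\mathfrak H\models C$. Otherwise $k\ge3$ by Lemma 7.1, so $C$ has a guard. Under the valuation, the arguments of the guard have support $\bar b$. So its atom is false in $\mathfrak B$, and $C$ again holds. Thus $\mathfrak B\models\Phi$.

The upper complexity bound follows by guessing a model. For the lower bound, satisfiability of the equality-free triguarded fragment with constants is 2-NExpTime-hard [21]. That problem reduces in polynomial time to guarded sentences in normal form together with an axiom $\forall x\forall y.\,R(x,y)$ [17, 21]. The normal form consists of function-free guarded clauses and sentences $\forall\bar x.\,(\alpha\to\exists\bar y.\,\alpha')$, where $\alpha,\alpha'$ are atoms and $\alpha$ contains all of $\bar x$. Skolemization turns these into triguarded clauses. ∎

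## 8 Conclusions

Covering terms of arbitrary depth can be added to Maslov's class without losing the exponential model property. This yields the finite model property and NExpTime-completeness for $\mathcal E^+$ and $\mathcal S^+$. The same algebras give doubly exponential models for guarded and triguarded clauses.

We have not optimized the polynomials in the exponents. For function-free sentences, the bound $2^{O(|\varphi|\log|\varphi|)}$ of [12] is sharper than ours, and we do not know whether it extends to $\overline{\mathrm K}_f$. It also remains open whether covering terms can be combined with an equivalence relation as in [11], or with loose guards. The latter would require control over cliques of tuples in addition to single tuples.
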